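\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{Nash approximation of blow-analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every blow-analytic solution of a system of Nash equations is, on compact sets, a uniform limit of arc-analytic semialgebraic solutions. As an application, we give a partial answer, in all dimensions, to a question of Fichou and Shiota on blow-analytic and blow-Nash equivalence.
\end{abstract}
\maketitle


\section{Introduction}
\label{sec:intro}

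Analytic solutions of Nash (that is, analytic and semialgebraic) equations can be approximated by Nash solutions. This is due to Artin \cite{Ar} for germs, and to Coste, Ruiz and Shiota \cite{CRS} on compact manifolds. In real singularity theory one often meets solutions that become analytic only after blowing up. The purpose of this note is to prove the approximation theorem for such solutions.

By a \emph{multi-blowing-up} of a real analytic manifold $U$ we mean a composite
\begin{equation}
\label{eq:chain}
\sigma:\ M_s\to M_{s-1}\to\dots\to M_0=U,
\end{equation}
where $M_{i+1}\to M_i$ is the blowing-up of a closed nowhere dense analytic submanifold $C_i\subset M_i$. We write $\sigma_i$ for the map $M_i\to U$, and we call $\sigma$ \emph{Nash} if $U$ and all the centres are Nash manifolds. A continuous map $u:U\to\R^m$ is \emph{blow-analytic} if $u\circ\sigma$ is analytic for some such $\sigma$. We then say that $\sigma$ \emph{resolves} $u$.

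Analytic arcs lift locally through blowings-up, so a blow-analytic map is \emph{arc-analytic}: its composite with any analytic arc is analytic. For semialgebraic maps the converse holds, by Bierstone and Milman \cite[Thm.\,1.1]{BM1}. The sets attached to these maps are Kurdyka's \emph{arc-symmetric} sets \cite{Ku}, namely the semialgebraic sets that contain an analytic arc as soon as they contain an open piece of it. They include all real algebraic sets.
\medskip

Two germs $f,g$ on $(\R^n,0)$ will be called \emph{blow-analytically equivalent} if $f=g\circ h$ for a homeomorphism germ $h$ of $(\R^n,0)$ such that
\begin{equation}
\label{eq:equiv}
h\circ\sigma=\pi\circ\Phi,
\end{equation}
where $\sigma:N\to(\R^n,0)$ and $\pi:L\to(\R^n,0)$ are multi-blowings-up and $\Phi:N\to L$ is an analytic diffeomorphism. This is the version of Kuo's relation \cite{Kuo} used in \cite{FS}. If $\sigma$, $\pi$ and $\Phi$ can be taken Nash, the germs are \emph{blow-Nash equivalent}. We impose no condition on Jacobians.

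Fichou and Shiota \cite{FS} asked whether blow-analytically equivalent Nash germs are blow-Nash equivalent (see also \cite[Question 4.3]{Fi}). For $n=2$ they are, by Koike and Parusi\'nski \cite{KoP}. In any dimension, it is shown in \cite{FS} that $\sigma$, $\pi$ and $\Phi$ can be made Nash while keeping the identity $f\circ\sigma=g\circ\pi\circ\Phi$. The new $\Phi$, however, is not known to send fibres to fibres, and so may induce no continuous map on $\R^n$ at all. The same difficulty arises for any system of equations, because being constant on the fibres of $\sigma$ is not an equation of the kind to which Artin approximation applies. Our main result solves this descent problem.

\begin{theorem}
\label{thm:main}
Let $K$ be a compact subset of a Nash manifold $M\subset\R^n$, and let $Y\subset\R^n\times\R^m$ be an arc-symmetric set. Let $u$ be a blow-analytic map from a neighbourhood of $K$ in $M$ to $\R^m$, whose graph lies in $Y$. Then, for every $\varepsilon>0$, there is an arc-analytic semialgebraic map $v$ on a neighbourhood of $K$ in $M$, whose graph lies in $Y$, such that $|u-v|<\varepsilon$.
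\end{theorem}

The proof rests on a good choice of resolution. We say that the multi-blowing-up \eqref{eq:chain} is \emph{adapted} to $u$ if $u\circ\sigma_i|_{C_i}$ is analytic for every $i<s$. We show that every blow-analytic map has an adapted resolution. Along such a resolution, constancy on the fibres can be written as a nested system of polynomial equations. For the question of Fichou and Shiota this gives the following.

\begin{theorem}
\label{thm:germs}
Let $f,g:(\R^n,0)\to(\R^q,0)$ be Nash germs, and suppose that $f=g\circ h$, where $h$ is a blow-analytic map germ and a homeomorphism of $(\R^n,0)$.
\begin{itemize}
\item[(i)] There is an arc-analytic semialgebraic germ $h':(\R^n,0)\to(\R^n,0)$, with an isolated zero of local degree $\pm1$, such that $f=g\circ h'$.
\item[(ii)] If $h$ satisfies \eqref{eq:equiv} with $\sigma$ adapted to $h$ and $\pi$ Nash, then $f$ and $g$ are blow-Nash equivalent.
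\end{itemize}
\end{theorem}

Theorem~\ref{thm:germs} falls short of a full answer to that question: without the hypothesis of (ii), we do not prove that $h'$ can be taken injective.

\begin{remark}
\label{rem:adapted}
Adaptedness can often be read off from $\sigma$ alone. Suppose that, for each $i$, no fibre of $M_{i+1}\to M_i$ over a point of $C_i$ is covered by the images of the later centres. Then $\sigma$ is adapted to every map $u$ that it resolves. Indeed, each such fibre contains a point near which $u\circ\sigma_{i+1}$ is analytic, and the exceptional divisor has a local analytic section over $C_i$ through that point.

Not every resolution is adapted. The function $x_1^3/|x|^2$ on $\R^4$ is resolved by blowing up the plane $\{x_3=x_4=0\}$ and then the fibre over the origin, but it is not analytic on that plane.
\end{remark}

Section~\ref{sec:prelim} collects the tools we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} treats equations on singular sets and contains the proof of Theorem~\ref{thm:germs}.


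\section{Preliminaries}
\label{sec:prelim}

\subsection{Blow-analytic maps}

All manifolds, including centres, are of pure dimension. This costs nothing, since components of different dimensions can be blown up one after another. Our statements concern a neighbourhood $U$ of a compact set $K$. To \emph{shrink} $U$ is to replace it by a relatively compact open neighbourhood of $K$, and every manifold over $U$ by the corresponding preimage. We do this finitely many times, often without mention.

We use Cartan's Theorems A and B on real analytic manifolds \cite{Ca}. Thus analytic functions extend from closed submanifolds, and a coherent sheaf has finitely many global generators over a relatively compact set. Moreover, a function that lies locally in the ideal $(a)$ generated by a finite tuple $a$ of analytic functions lies in it globally.

We also use \emph{principalization} (\cite{Hi}, \cite[Thm.\,1.10]{BM2}): over a relatively compact open set, a coherent ideal with non-zero stalks becomes locally generated by a monomial after a multi-blowing-up whose centres lie over its zero set.

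\begin{lemma}
\label{lem:lift}
Let $\pi:P'\to P$ be a multi-blowing-up, and let $\varphi:Q\to P$ be an analytic map. After shrinking $Q$ around a given compact set, there is a multi-blowing-up $\tau:Q'\to Q$ such that $\varphi\circ\tau$ lifts to an analytic map $Q'\to P'$.
\end{lemma}

\begin{proof}
It suffices to treat a single blowing-up, with centre $C$, and a connected $Q$. If $\varphi(Q)\not\subset C$, principalize the pull-back of the ideal of $C$. Suppose that $\varphi(Q)\subset C$, and let $\nu$ be the normal bundle of $C$. Take an analytic section of $\varphi^*\nu$ that is not identically zero, and principalize the ideal of its components. The section then determines a line subbundle of $(\varphi\circ\tau)^*\nu$, that is, a lifting to $\PP(\nu)=\pi^{-1}(C)$.
\end{proof}

Consequently, near compact sets, blow-analytic maps remain blow-analytic when pulled back by analytic maps, and in particular when restricted to closed submanifolds. It also follows that composites of blow-analytic maps are blow-analytic, and that finitely many of them have a common resolution.

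\begin{lemma}
\label{lem:div}
Let $a$ and $b$ be blow-analytic functions near $K$ such that $a$ vanishes on $b^{-1}(0)$. Then $a^p=bt$ near $K$, for some $p\geq1$ and some blow-analytic $t$.
\end{lemma}

\begin{proof}
Both functions are continuous and subanalytic. By the \L ojasiewicz inequality, $|a|^{p-1}\leq c|b|$ near $K$, for some $p\geq2$ and $c>0$. Hence $t=a^p/b$, extended by zero to $b^{-1}(0)$, is continuous. Take a common resolution of $a$ and $b$ on which $b$ is locally zero or a monomial times a unit. A locally bounded quotient of an analytic function by a monomial is analytic, so $t$ is resolved as well.
\end{proof}

\subsection{Arc-symmetric sets}
\label{ss:as}

The arc-symmetric subsets of $\R^n$ are closed, and they are the closed sets of a noetherian topology \cite[Thm.\,1.4]{Ku}. Zero sets of arc-analytic semialgebraic functions are arc-symmetric \cite[Prop.\,5.1]{Ku}. Adamus and Seyedinejad proved that every arc-symmetric set $X\subset\R^n$ is such a zero set \cite{AS1}, and that every arc-analytic semialgebraic function on $X$ extends to one on $\R^n$ \cite{AS2}.

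Let $X$ be arc-symmetric of dimension $k$, and let $X^\circ$ be the set of points near which it is a $k$-dimensional analytic manifold. Take an embedded desingularization of the Zariski closure of $X$. By \cite[Thm.\,2.6]{Ku}, some union of connected components of the strict transform maps onto the closure of $X^\circ$. In particular, the $k$-dimensional part of $X$ is a locally finite cycle modulo $2$ (see \cite{KuP}).

\subsection{Nash approximation}
\label{ss:nash}

We need the following global nested approximation theorem, which rests on N\'eron--Popescu desingularization.

\begin{theorem}[{\cite[Prop.\,3.1]{FS}}]
\label{thm:nested}
Let $X_0,\dots,X_r$ be compact semialgebraic subsets of Nash manifolds. For each $i$, let $\xi_i(x_0,\dots,x_i)$ be a tuple of analytic functions near $X_0\times\dots\times X_i$. Suppose that these satisfy polynomial systems
\[
F_i(x_0,\dots,x_i,\xi_0,\dots,\xi_i)=0,\qquad i=0,\dots,r.
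\]
Then the systems have Nash solutions $\xi'_i(x_0,\dots,x_i)$, defined near $X_0\times\dots\times X_i$, whose values and first derivatives are arbitrarily close on this set to those of $\xi_i$.
\end{theorem}

Nash equations reduce to polynomial ones by the Artin--Mazur theorem \cite[Thm.\,8.4.4]{BCR}. It implies that, if $T$ is the zero set of a Nash map on an open semialgebraic set $W$, then there is a Nash map $\theta$ on $W$ such that the graph of $\theta|_T$ is an open subset of a real algebraic set.

As in \cite{FS}, we keep a submanifold smooth under approximation by recording the relations among its equations.

\begin{lemma}
\label{lem:stable}
Let $V$ be a closed submanifold of codimension $c$ in an analytic manifold $A$, and let $B\subset A$ be compact. Let $a=(a_1,\dots,a_k)$ generate the ideal sheaf of $V$, and let the rows of an analytic matrix $R$ generate the sheaf of relations among the $a_j$. Suppose that $a'$ and $R'$ are analytic near $B$, sufficiently $C^1$-close to $a$ and $R$ on $B$, and satisfy $R'a'=0$. Then, near $B$, the set $\{a'=0\}$ is a submanifold of codimension $c$ whose ideal is generated by $a'$.
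\end{lemma}

\begin{proof}
Near a point of $V$, some $c$ of the $a_j$ generate the ideal. Hence $da$ has rank $c$ and $R$ has rank at least $k-c$ along $V$. A zero of $a'$ in $B$ is close to $V\cap B$, so there $da'$ has rank at least $c$ and $R'$ has rank at least $k-c$. The second condition expresses $k-c$ of the $a'_j$ locally as combinations of the other $c$. By the first, these $c$ functions have independent differentials.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $u:Q\to\R^m$ be a map on an analytic manifold. We call a subset of $Q$ \emph{tame} for $u$ if it is covered by finitely many closed analytic subsets, on each of which $u$ agrees with some analytic map $Q\to\R^m$. Finite unions of tame sets are tame. The preimage of a tame set under an analytic map $\varphi$ is tame for $u\circ\varphi$. By Theorem B, a closed submanifold on which $u$ is analytic is tame.

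Conversely, a connected submanifold contained in a tame set lies in one of the covering analytic sets, so $u$ is analytic on it. Therefore a multi-blowing-up whose centres all lie over a tame set is adapted to $u$. Below, the \emph{exceptional locus} of a multi-blowing-up is the union of the preimages of its centres.

\begin{proposition}
\label{prop:adapted}
Let $u$ be blow-analytic on a neighbourhood $U$ of $K$. After shrinking $U$, there is a multi-blowing-up of $U$ that resolves $u$ and is adapted to $u$.
\end{proposition}

\begin{proof}
All manifolds in this proof are proper over $U$, and all maps are maps over $U$. We write $u$ also for its pull-backs, which are blow-analytic by Lemma~\ref{lem:lift}. We prove the following statement by induction on $k\geq-1$.
\smallskip

$(*_k)$ \emph{Let $\pi:P'\to P$ be a multi-blowing-up with centres of dimension at most $k$. Let $\varphi:Q\to P$ be analytic, and a local diffeomorphism on a dense open set. Then there is a multi-blowing-up $\tau:Q'\to Q$, adapted to $u$, such that $\varphi\circ\tau$ lifts to $\varphi':Q'\to P'$ and the preimage under $\varphi'$ of the exceptional locus of $\pi$ is tame.}
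\smallskip

For $k=-1$ there are no centres and nothing to prove. Let $k\geq0$. The lifting $\varphi'$ is again a local diffeomorphism on a dense open set, and a composite of adapted multi-blowings-up is adapted. We may thus deal with the blowings-up of $\pi$ one at a time, and assume that $\pi$ has a single centre $C$.

By Lemma~\ref{lem:lift}, the restriction $u|_C$ is resolved by a multi-blowing-up $\widetilde C\to C$. Its centres have dimension at most $k-1$. Blowing up the same centres in the ambient manifold, we obtain a multi-blowing-up $\rho:\widetilde P\to P$ for which $\widetilde C$ is the strict transform of $C$. This is a closed submanifold of $\widetilde P$ on which $u$ is analytic, so it is tame.

Apply $(*_{k-1})$ to $\rho$ and $\varphi$. We get an adapted $\tau_1:Q_1\to Q$ and a lifting $Q_1\to\widetilde P$ of $\varphi\circ\tau_1$, under which the exceptional locus of $\rho$ has a tame preimage. Now $\rho^{-1}(C)$ is the union of this locus and $\widetilde C$. Hence $(\varphi\circ\tau_1)^{-1}(C)$ is tame.

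The pull-back to $Q_1$ of the ideal of $C$ has non-zero stalks, by the assumption on $\varphi$. Let $\tau_2:Q'\to Q_1$ be its principalization. The centres of $\tau_2$ lie over the tame set $(\varphi\circ\tau_1)^{-1}(C)$, so $\tau=\tau_1\circ\tau_2$ is adapted. The map $\varphi\circ\tau$ lifts to $P'$ by the universal property of blowing up. The preimage of the exceptional locus of $\pi$ is $(\varphi\circ\tau)^{-1}(C)$, which is tame. This proves $(*_k)$.

Finally, let $\pi$ be any resolution of $u$, and let $\varphi$ be the identity of $U$. Then $\tau$ is adapted, and $u\circ\tau=(u\circ\pi)\circ\varphi'$ is analytic.
\end{proof}

\begin{proposition}
\label{prop:approx}
Let $U$ be an open neighbourhood of a compact set $K$ in a Nash manifold $M\subset\R^n$. Let $\sigma:N\to U$ be an adapted resolution of a blow-analytic map $u:U\to\R^m$. Let $z:N\to\R^l$ be analytic, and put $e=(\sigma,u\circ\sigma,z)$. Let $Z$ be an open subset of a real algebraic set in $\R^{n+m+l}\times\R^k$. Suppose that there are a multi-blowing-up $\tau:\widetilde N\to N$ and an analytic map $t:\widetilde N\to\R^k$ such that $(e\circ\tau,t)$ takes values in $Z$.

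Then, for every $\varepsilon>0$, there are an open semialgebraic neighbourhood $U'\subset U$ of $K$, a Nash multi-blowing-up $\sigma':N'\to U'$, a continuous map $v:U'\to\R^m$ with $v\circ\sigma'$ Nash, and a Nash map $z':N'\to\R^l$, such that:
\begin{itemize}
\item[(a)] $(\sigma',v\circ\sigma',z')$ takes values in the projection of $Z$ to $\R^{n+m+l}$;
\item[(b)] $|u-v|<\varepsilon$ on $U'$;
\item[(c)] if $z$ is an injective immersion, then so is $z'$.
\end{itemize}
In particular, $v$ is semialgebraic and arc-analytic.
\end{proposition}

\begin{proof}
Let $d=\dim M$. Write $\sigma$ as in \eqref{eq:chain}, with $N=M_s$, and continue the sequence by the blowings-up of $\tau$, up to $\widetilde N=M_r$. After adding blowings-up to $\tau$, we may assume that the ideals of $C_0,\dots,C_{s-1}$ pull back to ideals on $M_r$ that are locally generated by monomials.
\smallskip

\emph{Step 1: Embeddings.}
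We regard a real projective space as the algebraic set of orthogonal projections of rank one. We embed each $M_i$ as a closed submanifold of a product
\[
A_i=U\times P_1\times\dots\times P_i,
\]
where the $P_j$ are projective spaces, and we write $(x_0,\dots,x_i)$ for the points of $A_i$. Start with $A_0=M_0$. Given $M_i\subset A_i$, choose a tuple $c_i=(c_{i1},\dots,c_{ik_i})$ generating the ideal sheaf of $C_i$ in $A_i$. Put $P_{i+1}=\R\PP^{k_i-1}$, and identify $M_{i+1}$ with the closure of the graph of $[c_i]:M_i\setminus C_i\to P_{i+1}$.

Let $a_i$ be a tuple generating the ideal sheaf of $M_i$ in $A_i$, with $a_0=0$. Let $R_i$ and $S_i$ be matrices of relations for $a_i$ and $c_i$, as in Lemma~\ref{lem:stable}. Thus
\begin{equation}
\label{eq:1}
R_ia_i=0,\qquad S_ic_i=0,\qquad a_i\in(c_i).
\end{equation}
Here and below, membership of a tuple in an ideal is meant entrywise. We claim that, on $A_{i+1}$,
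\begin{equation}
\label{eq:2}
|c_i|^2a_{i+1}\in\big(a_i,\ c_i-x_{i+1}c_i\big).
\end{equation}

This may be checked locally and modulo $a_i$, that is, on $M_i\times P_{i+1}$. Let $\zeta$ be homogeneous coordinates of $x_{i+1}$. Locally, the entries of $c_i-x_{i+1}c_i$ generate the same ideal $J$ as the minors $c_{i\alpha}\zeta_\beta-c_{i\beta}\zeta_\alpha$. Away from $C_i$, this is the ideal of $M_{i+1}$. Near a point of $C_i$, apply one invertible analytic matrix to both $c_i$ and $\zeta$, so that $c_i=(\eta_1,\dots,\eta_b,0,\dots,0)$, where the $\eta_\alpha$ are part of a coordinate system on $M_i$. The ideal of $M_{i+1}$ is then generated by the $\eta_\alpha\zeta_\beta-\eta_\beta\zeta_\alpha$ with $\alpha,\beta\leq b$ and the $\zeta_\beta$ with $\beta>b$. The former lie in $J$, and so do the products $\eta_\alpha\zeta_\beta$ with $\alpha\leq b<\beta$. This gives \eqref{eq:2}.
\smallskip

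\emph{Step 2: Equations for the maps.}
Extend $u\circ\sigma$ to an analytic map $w$ on $A_s$. Extend also $z$ to $A_s$ and $t$ to $A_r$, keeping their names. Let $F$ be a polynomial such that $Z$ is open in $\{F=0\}$. Then, on $A_r$,
\begin{equation}
\label{eq:3}
F(x_0,w,z,t)\in(a_r).
\end{equation}

Let $i<s$. Since $\sigma$ is adapted, $u\circ\sigma_i|_{C_i}$ extends to an analytic map $y_i$ on $A_i$. The map $w-y_i$ vanishes on the preimage of $C_i$ in $M_r$. Locally on $M_r$, the ideal $(c_i)$ is generated by a monomial, and each variable of that monomial therefore divides $w-y_i$. Hence, for $p$ large,
\begin{equation}
\label{eq:4}
|w-y_i|^{2p}\in(a_r,c_i)\quad\text{on }A_r,\qquad i=0,\dots,s-1.
\end{equation}

\emph{Step 3: Approximation.}
Write out the memberships in \eqref{eq:1}--\eqref{eq:4} with analytic coefficients. Regard these coefficients, together with $a_i$ (for $i\geq1$), $c_i$, $R_i$, $S_i$, $y_i$, $w$, $z$ and $t$, as unknowns. Each equation is polynomial, and an equation on $A_i$ involves only unknowns defined on $A_0,\dots,A_i$.

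Choose a compact semialgebraic neighbourhood $X_0\subset U$ of $K$. Let $U'$ be an open semialgebraic neighbourhood of $K$ whose closure lies in the interior of $X_0$. Theorem~\ref{thm:nested}, with $X_i=P_i$ for $i\geq1$, gives a Nash solution as close as we wish to the analytic one. We mark its entries with primes, and work over $U'$.

By Lemma~\ref{lem:stable} and \eqref{eq:1}, the set $\{a'_i=0\}$ is a closed Nash submanifold of $U'\times P_1\times\dots\times P_i$ of dimension $d$. The set $\{c'_i=0\}$ is a Nash submanifold of it, of smaller dimension, with ideal generated by $c'_i$.

We now construct open and closed subsets $M'_i$ of $\{a'_i=0\}$, starting with $M'_0=U'$. Given $M'_i$, put $C'_i=M'_i\cap\{c'_i=0\}$. Let $M'_{i+1}$ be the closure of the graph of $[c'_i]$ over $M'_i\setminus C'_i$. This is the blowing-up of $M'_i$ along $C'_i$. By \eqref{eq:2}, the tuple $a'_{i+1}$ vanishes on the graph, hence on $M'_{i+1}$. So $M'_{i+1}$ is a closed $d$-dimensional submanifold of the $d$-manifold $\{a'_{i+1}=0\}$, and is therefore open in it.

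Put $N'=M'_s$, and let $\sigma':N'\to U'$ be the resulting Nash multi-blowing-up.
\smallskip

\emph{Step 4: Descent.}
The map $M'_r\to N'$ is onto. So \eqref{eq:4} shows that $w'=y'_i$ on the preimage of $C'_i$ in $N'$, for every $i<s$.

Let $\alpha\neq\beta$ be points of $N'$ with $\sigma'(\alpha)=\sigma'(\beta)$. Let $i<s$ be the largest index for which they have the same image $\gamma$ in $M'_i$. Their images in $M'_{i+1}$ differ, so $\gamma\in C'_i$. Since $y'_i$ depends only on $x_0,\dots,x_i$, we get
\[
w'(\alpha)=y'_i(\gamma)=w'(\beta).
\]
Thus $w'|_{N'}=v\circ\sigma'$ for a map $v$ on $U'$. It is continuous, because $\sigma'$ is a proper surjection.

It remains to verify (a)--(c). Since $a'_r$ vanishes on $M'_r$, the tuple $a_r$ is uniformly small there. By compactness, every point of $M'_r$ is close to a point of $M_r$ lying over $X_0$. Hence the values of $(x_0,w',z',t')$ on $M'_r$ are close to a fixed compact subset of $Z$. They lie in $\{F=0\}$ by \eqref{eq:3}, and therefore in $Z$. This gives (a). Likewise, each $(x,v(x))$ is close to some $(\tilde x,u(\tilde x))$ with $\tilde x\in X_0$. Uniform continuity of $u$ on $X_0$ gives (b).

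For (c), note that the kernel of $da_s$ along $N$ is the tangent bundle of $N$. So the map $(z,a_s)$ is an injective immersion on a compact neighbourhood, in $A_s$, of the part of $N$ over the closure of $U'$. We may take this neighbourhood over the interior of $X_0$. If the approximation is close enough, $(z',a'_s)$ is an injective immersion on the same neighbourhood, and the neighbourhood contains $N'$. As $a'_s=0$ on $N'$, the claim follows.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Only finitely many components of the domain $U$ of $u$ meet $K$, so we may assume that $U$ is connected. By noetherianity, we may also assume that $Y$ is the smallest arc-symmetric set containing the graph of $u$.

Let $\pi$ be an embedded desingularization of the Zariski closure of $Y$. Realize its domain as an algebraic subset of $\R^{n+m}\times\R^k$, so that $\pi$ is the projection. Let $Z$ be the union of components of the strict transform described in Section~\ref{ss:as}. Then $Z$ is open and closed in an algebraic set, and $Y^\circ\subset\pi(Z)\subset Y$. Choose an algebraic set $S\supset Y\setminus Y^\circ$, with $\dim S<\dim Y$, such that $\pi$ is an isomorphism over the complement of $S$.

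The closed set $\{x\in U:(x,u(x))\in S\}$ is nowhere dense. Otherwise, the identity principle on a resolution of $u$ would put the whole graph in $S\cap Y$, contrary to the minimality of $Y$.

Shrink $U$, and let $\sigma:N\to U$ be an adapted resolution of $u$, given by Proposition~\ref{prop:adapted}. Put $e=(\sigma,u\circ\sigma)$. By Lemma~\ref{lem:lift}, there is a multi-blowing-up $\tau$ of $N$ such that $e\circ\tau$ lifts through $\pi$ to an analytic map $(e\circ\tau,t)$. On a dense set, $e\circ\tau$ takes values in $Y\setminus S$, and there the lifting lies in $Z$. Since $Z$ is closed, it lies in $Z$ everywhere. Proposition~\ref{prop:approx}, with $l=0$, now yields the required map $v$.
\qed

\begin{remark}
\label{rem:continuous}
The theorem fails if $u$ is only assumed continuous and semialgebraic. There is a linear equation with polynomial coefficients that has a solution of this kind but no arc-analytic solution \cite{AS3}.
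\end{remark}


\section{Some applications}
\label{sec:appl}

The equations in Theorem~\ref{thm:main} may be arc-analytic, and they may be imposed on a singular set only.

\begin{corollary}
\label{cor:singular}
Let $X\subset\R^n$ be arc-symmetric, and let $F:X\times\R^m\to\R^k$ be arc-analytic and semialgebraic. Let $u$ be blow-analytic near a compact set $K\subset\R^n$, and suppose that $F(x,u(x))=0$ for $x\in X$ near $K$. Then $u$ is a uniform limit on $K$ of arc-analytic semialgebraic maps with the same property.
\end{corollary}

\begin{proof}
By \cite{AS2}, we may extend $F$ to an arc-analytic semialgebraic map on $\R^{n+m}$. By \cite{AS1}, we have $X=\varphi^{-1}(0)$ for an arc-analytic semialgebraic function $\varphi$. Both $F$ and $\varphi$ are blow-analytic, and hence so is $|F(x,u(x))|^2$. Lemma~\ref{lem:div} gives $|F(x,u(x))|^{2p}=\varphi(x)t(x)$ with $t$ blow-analytic. Apply Theorem~\ref{thm:main} to the map $(u,t)$ and the arc-symmetric set $\{(x,y,t):|F(x,y)|^{2p}=\varphi(x)t\}$.
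\end{proof}

For example, let $X$ be compact, and let $u$ be a blow-analytic map near $X$ that sends $X$ into an arc-symmetric set $X'$. Then $u|_X$ is a uniform limit of arc-analytic semialgebraic maps $X\to X'$. Also, taking $F(x,y)=y-u(x)$, we see that if $u|_X$ is semialgebraic, then $u$ can be approximated without changing its values on $X$.

\subsubsection*{Proof of Theorem~\ref{thm:germs}}
Represent $h$ by an injective blow-analytic map on a neighbourhood $U$ of a small closed ball $K$ centred at $0$. By Lemma~\ref{lem:div}, there are blow-analytic functions $t_1,t_2$ near $K$ such that $y=h(x)$ satisfies
\begin{equation}
\label{eq:germs}
f(x)=g(y),\qquad |x|^{2p}=t_1|y|^2,\qquad |y|^{2p}=t_2|x|^2.
\end{equation}
These are Nash equations in $(x,y,t_1,t_2)$. Adding to $(t_1,t_2)$ the Artin--Mazur coordinates of Section~\ref{ss:nash}, we bring them to the form required in Proposition~\ref{prop:approx}.

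(i) Apply that proposition to an adapted resolution of $h$, with $l=0$. We get an arc-analytic semialgebraic map $h'$ near $K$, close to $h$. By \eqref{eq:germs}, we have $f=g\circ h'$, and the origin is the only zero of $h'$. The local degree of $h'$ can thus be computed on the sphere $\partial K$. There $h'$ is close to $h$, so the degree is $\pm1$.

(ii) Embed $L$ as a Nash submanifold of some $\R^l$. Apply Proposition~\ref{prop:approx} to the given $\sigma$ and to $z=\Phi$, adding to \eqref{eq:germs} the Nash conditions $z\in L$ and $y=\pi(z)$. We obtain $h'$ as in (i), a Nash multi-blowing-up $\sigma':N'\to U'$, and an injective Nash local diffeomorphism $\Phi':N'\to L$, with
\[
h'\circ\sigma'=\pi\circ\Phi'.
\]

For small $\delta>0$, let $B$ be the open ball of radius $\delta$ about $0$, and put $V=V_\delta=\{x\in K:|h'(x)|<\delta\}$. Then $V$ is open in $\R^n$, and $h':V\to B$ is proper. By Hardt triviality of $|h'|$ \cite[Thm.\,9.3.2]{BCR}, the inclusions $V_{\delta'}\subset V_\delta$ are homotopy equivalences for $0<\delta'<\delta$. For $\delta'$ small they factor through a ball. Hence $V$ is contractible.

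The map $\Phi':\sigma'^{-1}(V)\to\pi^{-1}(B)$ is a proper injective local diffeomorphism into a connected manifold, so it is a diffeomorphism. The fibres of $\pi$ are non-empty and connected, and therefore so are those of $h':V\to B$.

It remains to show that these fibres are points. We use a homological argument in the style of Borel \cite{Bo}. Suppose that the semialgebraic set of points of $B$ with a fibre of positive dimension is non-empty. Let $D$ be the intersection of its Zariski closure with $B$, and put $E=V\cap h'^{-1}(D)$. Then $j=\dim E>\dim D$. In particular $D\neq B$, and $h':V\setminus E\to B\setminus D$ is a proper bijection, hence a homeomorphism.

Consider cohomology with compact supports and coefficients in $\Z/2$. The map $h':V\to B$ is a proper map of odd degree between contractible $n$-manifolds, so it induces an isomorphism on $H^*_c$. By the five lemma,
\[
H^j_c(E)\cong H^j_c(D)=0.
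\]
On the other hand, $E$ is the zero set of an arc-analytic semialgebraic function on $V$. It is thus arc-symmetric in every open ball contained in $V$, and such a ball is Nash diffeomorphic to $\R^n$. By Section~\ref{ss:as}, the $j$-dimensional part of $E$ is a non-zero locally finite cycle modulo $2$. Hence $H^j_c(E)\neq0$, a contradiction.

So $h':V\to B$ is a homeomorphism, and $\sigma'$, $\pi$, $\Phi'$ form a blow-Nash equivalence between $f$ and $g$.
\qed

\begin{problem}
\label{prob:1}
Can the map $h'$ in Theorem~\ref{thm:germs}(i) always be taken injective when $h^{-1}$ is also blow-analytic? Our method would have to approximate two sequences of blowings-up with a common source at once, and the resulting system of equations is no longer nested.
\end{problem}


\end{document}
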